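# Cosmology of Two Branes: The Fate of the Negative Tension Brane

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cosmology of two BPS branes with a bulk scalar field and superpotential $W=4ke^{\alpha\phi}$ is studied using the full non-linear five-dimensional equations. In the moduli space approximation, an open set of initial conditions lets the negative tension brane approach the bulk singularity without ever reaching it. We prove that this fails in five dimensions when $\alpha^2<1/4$, a range containing all values allowed by gravitational experiments. For an open and dense set of initial data, in a $C^1$ topology, that brane collapses in finite proper time. We also determine when a collapse can be seen. For $\alpha^2<1$ it is always hidden behind a horizon, and our brane expands forever. For every $\alpha^2\ge1$, an open set of regular data produces a naked singularity.

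## 1. Introduction

Models with two boundary branes arise in heterotic M-theory [1], in the Randall–Sundrum scenario [2] and in five-dimensional supergravity [3]. They belong to one family with superpotential $W=4ke^{\alpha\phi}$, in which $\alpha=0$ is the Randall–Sundrum model and $\alpha^2=3/2$ the heterotic one. For $\alpha\neq0$ the static bulk has a naked singularity, which the negative tension (hidden) brane screens from the positive tension (visible) brane.

The low energy cosmology of this family was worked out by Brax, van de Bruck, Davis and Rhodes [4] and reviewed by Brax and van de Bruck [5]. The radion $R$ is defined by $\tanh R=(a_{\rm hid}/a_{\rm vis})^{1+2\alpha^2}$. For small $\alpha$ and $R$, with dust on the visible brane, it evolves as

$$R=R_0\,(t/t_e)^{-1/3}+R_1\,(t/t_e)^{-2/3}.\tag{1}$$

For an open set of initial conditions $R$ stays positive, and the hidden brane survives. For others $R$ crosses zero, where the approximation loses its meaning. The fate of the hidden brane, and the dynamics beyond the moduli space approximation, are among the open questions of [5].

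Later work refined the effective description [6], studied the projected equations [7] and evolved two-brane systems numerically [8]. The closest exact results concern a locally static bulk [9, 10]. In particular, Chen, Chong, Gibbons, Lü and Pope [10] found solutions without matter in which a singularity first forms on the hidden brane. A bounce of that brane in the heterotic model was studied in [11]. Minamitsuji, Sasaki and Langlois [12] observed that Kaluza–Klein modes act on a single brane as dust of negative energy and can make it recollapse. Our mechanism is related to theirs. It needs a dynamical hidden brane: if that brane is replaced by a fixed wall, weak waves do not form a black brane [13].

Here we treat a fully dynamical bulk with no low energy assumption. As in the derivation of (1), the universe is homogeneous and flat and the hidden brane is empty. We prove three results.

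**I.** *For $\alpha^2<1$ the visible brane expands for an infinite proper time and never sees a collapse of the hidden brane.*

**II.** *For $\alpha^2<1/4$ the hidden brane collapses in finite proper time for an open and dense set of initial data.*

**III.** *For $\alpha^2\geq1$ an open set of initial data produces a singularity that is visible from our brane.*

The main result is II. It covers the experimentally allowed range $|\alpha|\lesssim10^{-2}$ [4, 5], and it applies to initially expanding hidden branes at arbitrarily low energy. Results I and III make $\alpha^2=1$ the exact threshold for cosmic censorship. This is the value singled out by Gubser's criterion for static singularities [14].

Several tools are borrowed. Our variables are those of the dual frame for non-conformal branes [15]. The continuation argument adapts the extension principles of spherical collapse [16]. The description of short waves by null dust is Burnett's limit [17]. Null dust reflected by a mirror was used by Moschidis [18] to prove an instability of Anti-de Sitter space, by a different mechanism.

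In section 2 we set up the equations and derive their basic properties. Results I, II and III are proved in sections 3, 4 and 5. Open questions are collected in section 6.

## 2. The Two-Brane System in Five Dimensions

### 2.1 The field equations

The bulk action is that of [5],

$$S=\frac1{2\kappa_5^2}\int d^5x\sqrt{-g}\left({\cal R}-\frac34\left((\partial\phi)^2+(\alpha^2-1)W^2\right)\right).\tag{2}$$

Two $Z_2$-symmetric branes with tensions $\pm3W/2\kappa_5^2$ sit at $z=0$ (visible) and $z=1$ (hidden). The visible brane carries a minimally coupled fluid. Its density is a given smooth function $\rho(a)>0$ with $a\,d\rho/da=-3(1+w)\rho$ and $w\ge-1/3$. This includes any mixture of dust and radiation.

With $\omega=W/4$, we write the metric as

$$ds^2=\frac{\Omega^2}{\omega^2}(-dt^2+dz^2)+a^2d{\bf x}^2,\tag{3}$$

where all functions depend on $t\geq0$ and $z\in[0,1]$. We define

$$\begin{gathered}a=e^A,\qquad\Omega=e^L,\qquad s=a^3,\qquad\psi=\tfrac12\phi+2\alpha A,\\ \delta=1-4\alpha^2,\qquad n=3+\delta=4(1-\alpha^2),\qquad\beta=\tfrac n2-\delta=1+2\alpha^2.\end{gathered}\tag{4}$$

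Let $u=t-z$, $v=t+z$ and $f_\pm=\partial_\pm f=(\partial_t\pm\partial_z)f$. *Ingoing* rays have constant $u$ and tangent $\partial_+=2\partial_v$, and run towards the hidden brane. *Outgoing* rays have constant $v$ and tangent $\partial_-=2\partial_u$.

The Einstein and Klein–Gordon equations give the evolution equations

$$A_{+-}=-3A_+A_--n\Omega^2,\qquad\text{i.e.}\qquad s_{+-}=-3ns\Omega^2,\tag{5}$$

$$\psi_{+-}=-\tfrac32(A_+\psi_-+A_-\psi_+),\tag{6}$$

$$L_{+-}=3\beta A_+A_-+(\tfrac32-\delta)n\Omega^2-\tfrac32\psi_+\psi_-,\tag{7}$$

and the constraints

$${\cal C}^\pm\equiv A_{\pm\pm}+\delta A_\pm^2-2A_\pm L_\pm+\psi_\pm^2=0.\tag{8}$$

Let $\xi=\kappa_5^2\rho/6\omega$ be the ratio of density to tension on the visible brane, and put $\xi=0$ on the hidden one. On both branes the junction conditions then read

$$A_z=-\Omega(1+\xi),\qquad\psi_z=-2\alpha\Omega\xi,\qquad L_z=-\Omega\left(\delta-(2+3w)\xi\right).\tag{9}$$

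The static BPS solutions have constant $\psi$ and $-A_z=\Omega\propto a^\delta$.

### 2.2 Initial data and null dust

Initial data are the values of $U=(A,L,\psi)$ and $U_t$ at $t=0$, subject to (8) and (9). We take $(A,A_t)$ in $C^2\times C^1$, and $(L,L_t)$ and $(\psi,\psi_t)$ in $C^1\times C^0$. The words open and dense refer to these norms.

We call the data *admissible* if $A_+<0<A_-$ on the initial slice and $A_t>0$ at $z=0$. Thus the slice contains no trapped or anti-trapped surface, and our universe is expanding. All data below are admissible. Examples are constructed in section 5.2.

Equations (5)–(7) and (9) form a semilinear wave system in one space dimension. The standard iteration along characteristics gives a unique $C^1$ solution, depending continuously on the data, for a time controlled by their norm. Let ${\cal Q}$ be the maximal domain of the solution. It is open in the strip and contains the causal past $J^-(P)$ of each of its points. It meets the visible brane in $t<T_0$ and the hidden brane in $t<T_1$, where $T_0$ and $T_1$ may be infinite.

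We say that the hidden brane *collapses* if its Hubble rate $H$ tends to $-\infty$ in finite proper time. Its curvature then diverges. We say that it *survives* if $T_0=T_1=\infty$ and $H\geq0$ throughout.

The function $s$ obeys (5) with a $C^1$ source and $C^1$ boundary data, so $A$ remains $C^2$. The required corner condition is ${\cal C}^+={\cal C}^-$. Equations (5)–(7) give $\partial_\mp(s\,{\cal C}^\pm)=0$, and (9) gives ${\cal C}^+={\cal C}^-$ on the branes. Hence the constraints propagate.

For the same reason we may consistently replace (8) by $s\,{\cal C}^\pm=-\epsilon(t\pm z)^2$, where $\epsilon(x)=\epsilon_0\sin\pi x$. This adds null dust bouncing between the branes. The constraints become

$$\partial_\pm\left(\frac{a^\delta A_\pm}{\Omega^2}\right)=-\frac{a^\delta E^\pm}{\Omega^2},\qquad E^\pm=\psi_\pm^2+\frac{\epsilon(t\pm z)^2}{s}\geq0.\tag{10}$$

Null dust is only a tool. Our results concern $\epsilon_0=0$, but we allow $\epsilon_0\geq0$ up to the end of section 4.3.

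### 2.3 The Friedmann equation

We introduce a mass function $M$ and, for $\delta\neq0$, a conformal depth $Z$:

$$\mu=1+\frac{A_+A_-}{\Omega^2},\qquad M=a^n\mu,\qquad Z=\frac{a^{-\delta}}{\delta}.\tag{11}$$

From (5) and (10),

$$M_\pm=-\frac{a^nA_\mp E^\pm}{\Omega^2},\qquad Z_{+-}=na^{-\delta}\Omega^2\mu.\tag{12}$$

On each brane we use three clocks: $d\sigma=\Omega\,dt$, the proper time $d\tau=d\sigma/\omega$, and $d\eta=a^{-\delta}d\sigma$. Put $h=A_\sigma=H/\omega$. Then $A_\pm=\Omega(h\mp(1+\xi))$, so that

$$h^2=\mu+2\xi+\xi^2.\tag{13}$$

This is the Friedmann equation, with the whole effect of the bulk contained in $\mu$. Adding the two constraints and using (5) and (9), we obtain

$$2h_\sigma=-nh^2+2(1-3w)\xi-2(1+3w)\xi^2-\psi_\sigma^2-\frac{\epsilon^2}{s\Omega^2}.\tag{14}$$

With a dot for $d/d\tau$, it follows that

$$\dot H\leq-\omega^2\left(2\mu+3(1+w)\xi(1+\xi)\right)-\tfrac18\dot\phi^2.\tag{15}$$

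### 2.4 Signs preserved by the evolution

*The mass is non-negative wherever $A_->0$.* On the hidden brane $M=a^nh^2\geq0$. On the initial slice (12) gives $M_z\leq0$, so $M\geq0$ there too. If $A_->0$ at a point, (10) shows that $A_->0$ on the outgoing ray leading to it. Along this ray $M_-=(a^n-M)E^-/A_-$, which preserves $M\geq0$.

*The visible brane keeps expanding.* As long as $h>0$ there, we have $A_->0$ and hence $h^2\geq2\xi+\xi^2>0$. So $h$ cannot reach zero. Since $2(1-3w)\xi\leq4\xi\leq2h^2$, equation (14) gives $2h_\sigma\leq-(1+\delta)h^2$. On the visible brane, therefore,

$$h^2\geq2\xi+\xi^2,\qquad\dot H<0,\qquad a^{(1+\delta)/2}h\ \text{ is non-increasing}.\tag{16}$$

*If $a$ is bounded on the visible brane, then $\tau$, $\sigma$, $h$ and $\xi$ are bounded there.* Indeed, $H\geq\kappa_5^2\rho/6$ is then bounded below, which bounds $\tau$. The inequality $H^2\geq\omega\kappa_5^2\rho/3$ bounds $\omega$, and hence $\sigma$. Finally, (16) bounds $h$ and $\xi$.

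*For $n>0$ we have $A_+<0$ everywhere.* By (10) this sign is preserved along ingoing rays, for any $n$. It could thus be lost first only on the visible brane. At a zero of $A_+$, however, $2\partial_tA_+=A_{++}+A_{+-}=-E^+-n\Omega^2<0$, so a zero cannot be reached from below.

*For $n\leq0$ we have $A_->0$ everywhere.* In this case $s_-$ is non-decreasing along ingoing rays, and it is positive where they start.

In both cases $M\geq0$ throughout ${\cal Q}$, because $A_+<0$ and $A_-\leq0$ imply $\mu\geq1$.

### 2.5 The hidden brane

Put $q=a^{n/2}h$ on the hidden brane. Equations (14) and (15) become

$$(a^\beta)_\eta=\beta q,\qquad q_\sigma=-\frac{a^{n/2}}2\left(\psi_\sigma^2+\frac{\epsilon^2}{s\Omega^2}\right),\qquad\dot H\leq-2H^2-\tfrac18\dot\phi^2.\tag{17}$$

Thus $q$, $H$ and $a^2H$ are non-increasing. Once the brane contracts, it keeps contracting and has a finite proper time left. If $a\to0$, it collapses.

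For $n>0$ we need three more facts.

(a) *The function $h$ is non-increasing, so $h\le h(0)<1$. If $h$ becomes negative, the total time $\sigma$ is finite.* Both statements follow from $2h_\sigma\leq-nh^2$.

(b) *If $h$ is bounded, then $a$ is bounded away from zero.* This is clear if $h\geq0$. Otherwise $a^{n/2}=|q|/|h|$, and $|q|$ is eventually positive and non-decreasing.

(c) *The brane collapses if and only if $h$ is unbounded.* We may assume that it contracts, so that $\sigma$ and $\tau$ are finite. If $h$ is bounded, then $A$ is bounded and (14) gives $\int\psi_\sigma^2d\sigma<\infty$. Hence $\psi$, $\phi$ and $H=\omega h$ are bounded. Conversely, if $H$ is bounded, (17) gives $\int\dot\phi^2d\tau<\infty$. Then $\phi$ and $h=H/\omega$ are bounded.

### 2.6 A continuation criterion

We first note that, on a bounded time interval, *a bound on $U$ implies a bound on its first derivatives*. Integrating (5) along rays, with (9) at the reflections, bounds $s_\pm$. Equation (6) is then linear with bounded coefficients and bounds $\psi_\pm$. Finally, (7) bounds $L_\pm$.

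Call $P\notin{\cal Q}$ a *first singular point* if the rest of $J^-(P)$ lies in ${\cal Q}$. The causal past of any point outside ${\cal Q}$ contains one: take an earliest point of that past which is not in ${\cal Q}$. The criterion is as follows.

*There is no first singular point $P$ such that $A$ is bounded in its past and, if $P$ lies on a brane, $\sigma$ and $\xi$ are bounded on that brane up to $P$.*

Suppose there were one. Let $D$ be the part of $J^-(P)$ with $t_0\leq t<t(P)$. Take it so small that it meets a brane only if $P$ lies on that brane. By (9), $U_z$ is integrable along the brane. D'Alembert's formula for $s$, at points directly below $P$, then shows that $|n|\iint_Ds\Omega^2<\infty$, since $s$ is bounded and $s_{+-}$ has one sign.

Define, with suprema taken in $D$,

$$N(f)=\int\sup_u|f_+|\,dv+\int\sup_v|f_-|\,du .$$

A ray traced backwards in $D$ is reflected at most once. Hence, with an absolute constant $C$,

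$$\begin{gathered}N(f)\leq C\left(\int_{t=t_0}(|f_+|+|f_-|)\,dz+\int_{\rm brane}|f_z|\,dt+\iint_D|f_{+-}|\right),\\ \iint_D|f_+g_-|\leq N(f)N(g).\end{gathered}\tag{18}$$

It follows that $N(s)$ and $N(A)$ are finite. Moreover $N(A)\to0$ as $t_0\to t(P)$, because the ranges of integration shrink to points.

Equation (6) now gives $N(\psi)\leq{\rm const}+3CN(A)N(\psi)$. We apply this to compact truncations of $D$ and absorb the last term, finding $N(\psi)<\infty$. Then (7) gives $N(L)<\infty$. Thus $U$ is bounded in $D$, and so are its first derivatives. Local existence from a slice close to $P$ yields $P\in{\cal Q}$, a contradiction.

## 3. Cosmic Censorship for $\alpha^2<1$

In this section $n>0$. Suppose that $a$ is bounded on the visible brane. By section 2.4, so are $\sigma$, $h$ and $\xi$. Since $A_+<0$, the scale factor is bounded above everywhere. There are two cases to exclude.

### 3.1 No visible singularity

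Assume $T_0<\infty$, and let $P$ be a first singular point in the past of $(T_0,0)$. Every outgoing ray with $v<T_0$ reaches the visible brane, so $A_->0$ on it. In particular $h>-1$ on the corresponding part of the hidden brane, and the argument for (b) bounds $a$ from below there. As $a$ increases along these rays, $A$ is bounded in the past of $P$.

If $P$ lies on the hidden brane, we must also check that $\sigma$ is finite there. When $h$ becomes negative, this is (a). Otherwise $3s\Omega\leq s_-$, and $s_-$ is bounded above near $P$ because it decreases along ingoing rays. In all cases section 2.6 is contradicted.

### 3.2 No brane collision

Assume $T_0=\infty$. Light then crosses the bulk infinitely often in a finite proper time, as it would before a collision. Now $A_+<0<A_-$ everywhere, so $0\leq\mu<1$. Consider the separation along an outgoing ray,

$$\Delta(t)=s(t+1,0)-s(t,1)>0 .$$

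We claim that $\Delta'\geq0$. This is clear if $h(t,1)\leq0$. Otherwise $\mu>0$ on the ray, and we put $F=|s_+|\sqrt\mu/(1-\sqrt\mu)$. Equations (5) and (12) give $\partial_-\ln|s_+|=nA_-/(1-\mu)$ and $\partial_-\ln\mu\geq-nA_-$. Therefore

$$\partial_-\ln F\geq\frac{nA_-}{1-\mu}-\frac{nA_-}{2(1-\sqrt\mu)}=\frac{nA_-}{2(1+\sqrt\mu)}>0 .$$

On the hidden brane $F=s_t$. On the visible brane $s_t=|s_+|h/(1+\xi-h)\geq F$, since (13) gives $h\geq(1+\xi)\sqrt\mu$. This proves the claim.

On the other hand, $s_-$ decreases along ingoing rays. For $t\geq1$ this gives

$$\Delta(t)=\frac12\int_{v=t+1}s_-\,du\leq\frac12\int_{t-1}^{t+1}s_-(t',0)\,dt'=\frac32\int_{t-1}^{t+1}s\,(1+\xi+h)\,\Omega\,dt' .$$

The right-hand side tends to zero because $\sigma$ is finite. This contradicts $\Delta'\geq0$.

### 3.3 The horizon

We conclude that $a\to\infty$ on the visible brane. Since $H$ decreases, this takes an infinite proper time.

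If the hidden brane collapses, (a) and (c) show that $h<-1$ on it from some time on. Then $A_-<0$ there, and by (10) this sign persists along outgoing rays. Such rays cannot reach the visible brane, where $A_->0$. We have proved:

**Result I.** *Let $\alpha^2<1$. For all admissible data the visible brane exists for an infinite proper time, with $H>0$ and $a\to\infty$. If the hidden brane collapses, no signal from the final part of its history reaches the visible brane.*

## 4. Generic Collapse for $\alpha^2<1/4$

From now until the end of this section $0<\delta\leq1$.

### 4.1 The duration of a round trip

By (12), $-Z_-$ is non-increasing along ingoing rays. On the hidden brane it equals $(1+h)\eta_t$. Let $t<t'\leq t+2$ with $t'<T_1$. We compare $-Z_-$ on this part of the brane with its values on the outgoing ray from $(t,1)$. The integral $\int(-Z_-)\,du$ along that ray is at most $2Z(t,1)$, because $Z>0$. Hence, on the hidden brane,

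$$\int_t^{t'}(1+h)\,d\eta\leq\frac2\delta\,a(t,1)^{-\delta}.\tag{19}$$

### 4.2 Survival or collapse

We now show that survival and collapse are the only possibilities. The main step is the following statement.

*If $h$ is bounded on the hidden brane, then the total time $\sigma$ on that brane is infinite.*

Suppose that $\sigma$ is finite. On the hidden brane $A$ is then bounded, $M\leq M_1$ for some constant $M_1$, and by (14)

$$\int\frac{E^+}{\Omega^2}\,d\sigma<\infty.\tag{20}$$

We will deduce that the redshift between the branes is bounded, and that this is incompatible with Result I. Below, $C$ denotes constants depending on the solution but not on the point.

**The domain.** The region $u<T_1-1$ lies in ${\cal Q}$. In it $a\geq a_{\min}>0$, since $a$ decreases along ingoing rays. If $T_1-1<T_0$, there would be a first singular point on $u=T_1-1$, off the visible brane, with $A$ bounded in its past. Section 2.6 forbids this. Hence ${\cal Q}=\{u<T_0\}$, every ingoing ray reaches the hidden brane, and $a\geq a_{\min}$ everywhere.

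Call a point *trapped* if $A_-\leq0$. By (5) and (10), a ray of either family stays trapped once it is trapped. By (12), $M$ is non-decreasing along a trapped ingoing ray. At trapped points we therefore have $a^n\leq M\leq M_1$.

**A transport inequality.** Put

$$X=\frac{E^+}{A_+^2},\qquad\Gamma=\frac{\Omega^2}{|A_+|}.$$

Then $A_-=(1-\mu)\Gamma\leq\Gamma$, and (12) reads

$$M_+=a^n(1-\mu)XA_+,\qquad M_-=a^nE^-/\Gamma.\tag{21}$$

Equations (5) and (6) give $\partial_-\ln|A_+|=n\Gamma-3A_-$ and $\partial_-(sE^+)=-3sA_+\psi_+\psi_-$. Hence

$$\partial_-X=(3A_--2n\Gamma)X-\frac{3\psi_+\psi_-}{A_+}.$$

The last term is at most $\frac32(\Gamma X+E^-/\Gamma)$, so that

$$\partial_-X\leq\left(3A_--(2n-\tfrac32)\Gamma\right)X+\tfrac32a^{-n}M_-.\tag{22}$$

Thus $X\leq X_1+X_2$ on each outgoing ray. Here $X_1\geq0$ solves the homogeneous equation associated with (22), with the starting value of $X$. The function $X_2\geq0$ solves the inhomogeneous equation and starts from zero.

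The logarithmic derivative of $a^{n-3/2}|A_+|X_1$ along the ray is $(n-\frac32)(A_--\Gamma)\leq0$. This quantity is therefore bounded by its starting value, which is integrable in $v$ by (20) and (a). Integrating along the ingoing ray from any point $P$ to the hidden brane, we get

$$\int X_1|dA|\leq C,\qquad\int a^nX_1|dA|\leq Ca(P)^{3/2}.\tag{23}$$

**A bound on the mass.** Fix $u_1<T_0$, and let $K$ be the maximum of $M/a^3$ on the compact region $u\leq u_1$. Let $P$ be an untrapped point of this region. The outgoing ray leading to $P$ is untrapped and stays in the region. With $b=\frac32-\delta>0$, we have $\partial_-(a^{n-b}X_2)\leq\frac32a^{-b}M_-$ on it. Integration by parts gives

$$a^nX_2\leq\frac32a^b\left(Ma^{-b}+b\int Ma^{-b}dA\right)\leq\frac{9}{3+2\delta}Ka^3.\tag{24}$$

Now follow the ingoing ray from $P$ until it becomes trapped or meets the hidden brane. There $M\leq M_1$. By (21), (23) and (24), at $P$,

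$$M\leq M_1+Ca^{3/2}+\frac{3}{3+2\delta}Ka^3 .$$

This also holds at trapped points. Dividing by $a^3$ gives $K\leq C+3K/(3+2\delta)$. *Since $\delta>0$, this bounds $K$ independently of $u_1$.*

By (24), $X_2\leq Ca^{-\delta}$ at untrapped points. On the trapped part of an outgoing ray, $a$ and $M$ are bounded and $\partial_-X_2\leq\frac32a_{\min}^{-n}M_-$, so the same bound holds there. Together with (23), this gives $\int X|dA|\leq C$ along every ingoing ray.

**The redshift.** Let $G=a^{-\delta}\Gamma$. Equation (10) says that $\partial_+\ln G=-X|A_+|$. Hence $G(t,0)\leq CG(t+1,1)$.

On the hidden brane $G=\eta_t/(1-h)$, which is integrable in $t$. On the visible brane $G=\eta_t/(1+\xi-h)\geq\eta_t$, because $h\geq\xi$. So the total time $\eta$ on the visible brane is finite. But Result I and (16) give, for some $c>0$,

$$\int d\eta=\int\frac{dA}{a^\delta h}\geq c\int^\infty a^{(1-\delta)/2}dA=\infty .$$

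This contradiction proves the statement.

Suppose now that the hidden brane does not collapse. By (c), $h$ is bounded, so $\sigma$ is infinite, and (a) gives $h\geq0$ throughout. If $T_1$ were finite, (19) would bound $\eta$ and (17) would bound $a$, making $\sigma=\int a^\delta d\eta$ finite. Hence $T_1=T_0=\infty$.

*The hidden brane therefore either survives or collapses, and it collapses exactly when $h<0$ at some time.* By continuous dependence, collapse is an open condition on the data.

### 4.3 Null dust prevents survival

Let $\epsilon_0>0$ and suppose that the hidden brane survives. Denote by $a_j$, $h_j$, $q_j$ its values at $t=2j$, and by $\ell_j$ the increase of $\eta$ between $t=2j$ and $t=2j+2$. The $a_j$ are non-decreasing, and the $q_j\geq0$ are non-increasing. By (19), $\ell_j\leq2a_j^{-\delta}/\delta$.

Equation (17) gives $q_t\leq-\frac12a^{-n/2}\epsilon^2/\eta_t$. Put $m=\int_0^2|\epsilon|\,dt=4\epsilon_0/\pi$. The Cauchy–Schwarz inequality yields

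$$q_j-q_{j+1}\geq\frac{m^2}{2\ell_j}\,a_{j+1}^{-n/2}\geq\frac{\delta m^2}4\,a_j^\delta\,a_{j+1}^{-n/2}.\tag{25}$$

Next we use $A_\eta=a^{-\beta}q$, $\delta\leq\beta$ and $\beta+\delta=n/2$. These give

$$\ln\frac{a_{j+1}}{a_j}\leq a_j^{-\beta}q_j\ell_j\leq\frac{2h_0}\delta,\qquad a_{j+1}^\delta-a_j^\delta\leq\delta\,a_j^{\delta-\beta}q_j\ell_j .$$

Combining them with the first inequality in (25) and the bound on $\ell_j$, we find

$$q_j^2-q_{j+1}^2\geq q_j(q_j-q_{j+1})\geq\frac{\delta m^2}8\,e^{-nh_0/\delta}\left(a_{j+1}^\delta-a_j^\delta\right).$$

The sum telescopes, and

$$a_j^\delta\leq a_0^\delta+\frac{8e^{nh_0/\delta}q_0^2}{\delta m^2}.\tag{26}$$

The scale factor is thus bounded. By (25), each round trip then lowers $q$ by at least a fixed amount, contradicting $q_j\geq0$. *For every $\epsilon_0>0$, the hidden brane contracts at some time.*

### 4.4 From null dust to scalar waves

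Take any admissible data with $\epsilon_0=0$. We will construct nearby data, also without null dust, which lead to collapse.

Let $0\leq\chi(z)\leq1$ be smooth, equal to one near $z=0$, zero near $z=1$, and supported where $A_t>0$. We keep $A$ and $\psi$ fixed and replace

$$\psi_t\to\psi_t+\sqrt{2/s}\;\epsilon(z)\sin\lambda z,\qquad A_t\to A_t+\chi y,\qquad L\to L+(1-\chi)y.\tag{27}$$

Here $\epsilon_0$ is now the small amplitude of a wave. The function $y(z)$ and the new $L_t$ are determined by the constraints.

Since $A_{\pm\pm}=A_{+-}\pm2\partial_zA_\pm$, the constraints are linear equations for $(y_z,L_t)$. Their determinant is

$$-8\left(\chi A_t+(1-\chi)|A_+A_-|\right)\neq0 .$$

They therefore give $y_z$ and $L_t$ as functions which are continuous in $z$, smooth in $y$ and affine in $E^\pm$. We solve this ordinary differential equation with $y(1)=0$.

The original data correspond to $y=0$, and $E^\pm$ has changed by $O(\epsilon_0)$ uniformly in $\lambda$. By Gronwall's inequality, $y$ exists on $[0,1]$ for small $\epsilon_0$. Moreover $y$, $y_z$ and the change in $L_t$ are uniformly $O(\epsilon_0)$.

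The junction conditions hold at $z=0$, because $U$ is unchanged nearby. They hold at $z=1$, because $\epsilon(1)=0$ and hence $y=y_z=0$ there. We have obtained admissible data within $O(\epsilon_0)$ of the original ones, for every $\lambda$. Call their solution $U^\lambda$.

As $\lambda\to\infty$, the new values of $\psi_\pm^2$ converge weakly to the old ones plus $\epsilon^2/s$. Since the equations are affine in $E^\pm$, the function $y$ converges uniformly, and $L_t$ weakly, to the solution of the same equations with this limiting source. These are admissible data *with null dust*. Let $\bar U$ be their solution. By section 4.3 there are times $t_1<t_2$ in its domain with

$$\bar A(t_2,1)<\bar A(t_1,1).\tag{28}$$

We claim that, for large $\lambda$, $U^\lambda$ exists on $J=J^-((t_2,1))$, and that it converges to $\bar U$ uniformly there. Let $t_\lambda\leq t_2$ be the supremum of the times up to which $U^\lambda$ exists in $J$ with $|U^\lambda-\bar U|\leq1$. By the first remark of section 2.6, the first derivatives are bounded up to $t_\lambda$, uniformly in $\lambda$. So the solution extends to $t_\lambda$, and either $t_\lambda=t_2$ or the difference reaches one at that time.

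Along a subsequence, $t_\lambda$ converges, and at earlier times $U^\lambda$ converges uniformly to a Lipschitz function. The only terms of (5)–(7) which are non-linear in derivatives are constant multiples of

$$f_+g_-=\partial_-(f_+g)-f_{+-}\,g ,$$

where $f$ and $g$ are components of $U$. Here $g$ converges uniformly, while $f_+$ and $f_{+-}$ are bounded and converge weakly. These products therefore pass to the limit.

The limit thus satisfies d'Alembert's integral form of (5)–(7) and (9), with the data of $\bar U$. Lipschitz solutions are unique, by Gronwall's inequality along the rays. So the limit is $\bar U$. The uniform Lipschitz bound extends the convergence up to $t_\lambda$, so the difference cannot reach one. This applies to every subsequence, and the claim follows.

For large $\lambda$, therefore, $U^\lambda$ also satisfies (28). Its hidden brane contracts, and by section 4.2 it collapses. As $\epsilon_0$ is arbitrarily small, we have proved:

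**Result II.** *Let $\alpha^2<1/4$. For all admissible data the hidden brane either survives or collapses. The data for which it collapses form an open and dense subset of the admissible data.*

### 4.5 Cosmological implications

Surviving solutions do exist. For $\alpha=0$ and constant $\psi$, the bulk is AdS–Schwarzschild and $q$ is constant. The solutions with $q\geq0$ survive, and with dust they are the exact counterparts of the positive solutions (1). Result II shows that every one of them is unstable to collapse.

No high energy scale is needed to turn the brane around. Until it turns, $h$ stays below its initial value on both branes, and $\xi\leq h^2/2$. *Densities small compared with the tension do not guarantee that the moduli space approximation is valid at late times.*

The bound (26) has a simple heuristic interpretation. The conformal size of the bulk is of order $a_{\rm hid}^{-\delta}$, so an expanding hidden brane blueshifts the Kaluza–Klein waves. Their energy grows like $a_{\rm hid}^\delta$ and is paid for by the finite mass $q^2$ which drives the expansion. The moduli space approximation omits this energy.

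## 5. Naked Singularities for $\alpha^2\geq1$

### 5.1 A sufficient condition

Now $n\leq0$ and $\delta<0$. Normalise $a(0,0)=1$, and let $h_{\rm vis}$, $h_{\rm hid}$ and $a_{\rm hid}<1$ denote initial values on the branes. Consider the open conditions

$$h_{\rm hid}<0,\qquad h_{\rm vis}<2^{-2\alpha^2},\qquad4h_{\rm vis}\left(\frac1{|\delta|}+\eta_*\right)<\ln2,\qquad\eta_*\equiv\frac{a_{\rm hid}^{|\delta|}}{\beta|h_{\rm hid}|}.\tag{29}$$

By section 2.4, $A_->0$ everywhere, so $-1<h<0$ on the hidden brane. Equation (17) shows that its total time $\eta$ is at most $\eta_*$.

As long as $a\leq2$ on the visible brane, (16) gives $h<1/2$ and $A_\eta\leq h_{\rm vis}$. Then $Z_+=(1+\xi-h)\eta_t\geq\eta_t/2$ there. By (12), $Z_+$ is non-increasing along outgoing rays. Its integral over the initial slice is at most $2/|\delta|$, since $|A_+|\leq2|A_z|$. Its integral over the hidden brane is at most $2\eta_*$.

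The time $\eta$ elapsed on the visible brane is thus at most $4(1/|\delta|+\eta_*)$. By (29), $a$ never reaches $2$ there. Consequently $A_+<0$ on the visible brane, and hence everywhere, so $a<2$ throughout ${\cal Q}$. By section 2.4, $\tau$, $\sigma$ and $\xi$ are bounded on the visible brane.

Since $Z_{+-}\leq0$, the comparison of section 4.1 is now reversed. For a complete round trip on the hidden brane,

$$\int_t^{t+2}(1+h)\,d\eta\geq2\left(Z(t,1)-Z(t+1,0)\right)\geq\frac2{|\delta|}\left(1-a_{\rm hid}^{|\delta|}\right).$$

Only finitely many round trips fit into $\eta_*$, so $T_1<\infty$.

Near a first singular point off the hidden brane, $a$ would be bounded below, because it increases along outgoing rays. Section 2.6 excludes this. The only first singular point is therefore $(T_1,1)$, and ${\cal Q}=\{v<T_1+1\}$.

Finally, $a\to0$ on the hidden brane. Otherwise $A$ would be bounded in the past of $(T_1,1)$ and $\sigma=\int a^\delta d\eta$ would be finite, again contradicting section 2.6.

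### 5.2 Existence of such data

Start from a static BPS solution with $a=1$ at $z=0$ and $a=a_*$ at $z=1$, and let $\zeta>0$ be small. Choose $\psi(0)$ so that $\xi=\zeta^2$. Deform $L$ and $\psi$ near $z=0$, by $O(\zeta^2)$ in $C^1$, so that their junction conditions hold. Put $\psi_t=0$ and

$$A_t=\Omega f,\qquad f=(1-z)h_{\rm vis}+zh_{\rm hid},\qquad h_{\rm vis}=\sqrt{3\zeta^2+\zeta^4},$$

with $h_{\rm hid}=O(\zeta)$. Then solve

$$A_z=-\Omega\sqrt{1+f^2-Ma^{-n}},\qquad M_z=a^nA_z\psi_z^2/\Omega^2,\qquad A(0)=0,\quad M(0)=\zeta^2 .$$

The second equation is the combination $A_-{\cal C}^+=A_+{\cal C}^-$ of the constraints. The remaining constraint determines $L_t$.

The junction condition for $A$ holds at $z=0$ by construction. At $z=1$ it reads $h_{\rm hid}^2=\mu(1)$, where $\mu(1)=\zeta^2a_*^{-n}(1+O(\zeta^2))$. By the intermediate value theorem it has a solution of either sign. The data are admissible because $\mu<1$. This construction works for every $\alpha\neq0$, and also for $\alpha=0$ if the initial density is small.

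Take the negative sign. As $\zeta\to0$, the left-hand side of the third condition in (29) tends to $4\sqrt3\,a_*^\beta/\beta$. This is below $\ln2$ for small $a_*$. We have proved:

**Result III.** *Let $\alpha^2\geq1$. The admissible data satisfying (29) form a non-empty open set, which contains data with arbitrarily small $h$ and $\xi$. For these data the hidden brane collapses with $a\to0$. The visible brane receives signals from the entire history of the hidden brane, and meets the Cauchy horizon $v=T_1+1$ after a finite proper time, with $a$ and $H$ bounded.*

## 6. Open Questions

In the experimentally allowed range of $\alpha$, an empty negative tension brane generically collapses. It does so behind a horizon, so the classical evolution of our universe does not depend on how the singularity is resolved. Several questions remain.

- The density in Result II is proved in the topology of section 2.2, using waves of small energy and short wavelength. We have not proved it in the $C^\infty$ topology, nor estimated how short the wavelength must be.

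- For $1/4\leq\alpha^2<1$ any collapse is censored, but we do not know whether collapse is generic. Both (19) and the mass bound of section 4.2 require $\delta>0$.

- Result II establishes $H\to-\infty$ on the hidden brane. It does not describe the singularity inside the horizon, or the late time behaviour of Newton's constant on our brane.

- We have assumed homogeneity, an empty hidden brane and $w\geq-1/3$. An accelerating visible brane may allow only finitely many round trips, and matter on the hidden brane may produce a bounce [11]. Both cases require further analysis.
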